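\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\mathbf{o}}

\title[Chromatic numbers of hyperbolic surfaces]{Growth exponents for chromatic numbers of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest measurable chromatic number of a hyperbolic surface at distance $d$ is $e^{d+O(\log d)}$. We also show that closed hyperbolic surfaces of genus $g$ have chromatic number $O((g\log g)^{2/3})$, and that the exponent $2/3$ is optimal when a short interval of distances is forbidden.
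\end{abstract}

\maketitle

\section{Introduction}

The Hadwiger--Nelson problem can be posed in any metric space. For a complete orientable hyperbolic surface $X$ and $d>0$, let $\chi(X,d)$ be the least number of colors needed to color $X$ so that points at distance $d$ get different colors. Parlier and Petit \cite{PP} proved that
\[
c\,e^{d/2}\leq \sup_X \chi(X,d)\leq C\,e^{d}
\qquad\text{and}\qquad
c\sqrt g\leq \sup_{X\in\mathcal M_g,\ d>0}\chi(X,d)\leq C\,g,
\]
where $\mathcal M_g$ is the moduli space of closed surfaces of genus $g$. Their lower bounds come from cliques, and they left open the true order of growth in both problems.

The problem has two standard variants. The \textbf{measurable chromatic number} $\chi_m(X,d)$ requires the color classes to be measurable, as in Falconer \cite{Fal}; see \cite{DG} for the hyperbolic plane. The \textbf{interval chromatic number} $\chi(X,d,\eps)$ allows arbitrary colorings but forbids all distances in $[d,d+\eps]$, as in Exoo \cite{Exoo}. Both are at least $\chi(X,d)$. To our knowledge, the four exponents above have not been improved, either for $\chi$ or for these variants.

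Our main result determines the growth in $d$ for measurable colorings.

\begin{thm}\label{th:main}
There is a constant $C$ such that, for all large $d$,
\[
\frac{e^d}{d^{480}}\;<\;\sup_X\chi_m(X,d)\;\leq\; C\,e^d .
\]
\end{thm}

Only the lower bound is new. It also says something about arbitrary colorings.

\begin{cor}
For all large $d$ there is a hyperbolic surface on which every coloring with at most $e^d/d^{480}$ colors has monochromatic pairs at distances arbitrarily close to $d$.
\end{cor}

\begin{proof}
Suppose a coloring avoids $[d-\eps,d+\eps]$. Partition the surface into countably many Borel sets of diameter at most $\eps/2$, and give each set the color of one of its points. This coloring is measurable and avoids $d$.
\end{proof}

For the genus, we lower the upper bound of Parlier and Petit and show that the new exponent is the true one for interval colorings.

\begin{thm}\label{th:genus}
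\textup{(a)} There is a constant $C$ such that, for all $X\in\mathcal M_g$, $d>0$ and $0\leq\eps\leq\min(1,d)$, the numbers $\chi(X,d)$, $\chi_m(X,d)$ and $\chi(X,d,\eps)$ are at most $C(g\log g)^{2/3}$.

\textup{(b)} Let $A>0$. For all large $g$ there is an $X\in\mathcal M_g$ such that, with $d=\frac23\log(2g-2)$,
\[
\chi\big(X,d,(\log g)^{-A}\big)\geq \frac{g^{2/3}}{(\log g)^{200(A+1)}}.
\]
\end{thm}

These results do not determine the growth of $\chi(X,d)$ itself. Its exponent in $d$ still lies in $[1/2,1]$, and its exponent in $g$ now lies in $[1/2,2/3]$. The latter range also remains for $\chi_m$. We have not optimized the powers of $d$ and $\log g$.

Both lower bounds use an idea of Mathien \cite{Mat} and Mathien--Petri \cite{MP}, who applied it to diameters. Orbit counts of hexagon reflection groups are sub-multiplicative with a controlled constant, so the critical exponent bounds them from below at every radius. The hexagon can therefore degenerate as $d$ or $g$ grows, at the cost of only a power of $d$ or $\log g$. For Theorem \ref{th:genus}(b) we use the random surfaces of Budzinski--Curien--Petri \cite{BCP}. We explore them as in \cite{BF,BCP,MP}, but from a whole color class at once. Theorem \ref{th:main} needs a different random surface, together with an $L^2$ estimate that passes from an exact distance to an interval.

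Section \ref{sec:count} recalls the lattice point count, and Section \ref{sec:upper} proves the upper bounds. Section \ref{sec:genus} proves Theorem \ref{th:genus}(b). Section \ref{sec:L2} contains the $L^2$ estimate, which we use in Section \ref{sec:main} to prove the main theorem. Unless stated otherwise, $c$ and $C$ denote positive absolute constants whose values may change.

\section{Lattice point counting}\label{sec:count}

Let $\ell$ be large and put $\lambda=e^\ell$. Let $H\subset\HH$ be the right-angled hexagon with three alternate \textbf{long sides} of length $\ell/2$. Its other sides, the \textbf{seams}, have length $\sigma$, where $\sinh(\sigma/2)\sinh(\ell/4)=1/2$. Thus $e^{-\ell/4}\leq\sigma\leq 3e^{-\ell/4}$, and $H$ has diameter at most $\ell$. Its center $\bo$ is at distance between $1/2$ and $1$ from the long sides.

Let $\Gamma_\ell$ be the group generated by the reflections in the long sides. The \textbf{tree of hexagons} $\Gamma_\ell\cdot H$ is convex. Set $N(R)=\#\{\gamma\in\Gamma_\ell:\dist(\bo,\gamma\bo)\leq R\}$. The exponential growth rate $\delta_\ell$ of $N$ satisfies
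\begin{equation}\label{eq:delta}
\delta_\ell\geq 1-Ce^{-\ell/4};
\end{equation}
see \cite[Theorem 3.5]{McM} and, for this formulation, \cite[Lemma 2.1]{MP}. The following is a cruder form of \cite[Proposition 3.1]{MP}.

\begin{prop}\label{prop:count}
For all $R\geq0$ we have $N(R)\leq Ce^R$. If $\ell$ is large and $0\leq R\leq e^{\ell/4}$, then $N(R)\geq e^R\lambda^{-3}$.
\end{prop}

\begin{proof}
The disks of radius $1/2$ around the orbit points are disjoint, which gives the upper bound. Every point of a segment $[\bo,\gamma\bo]$ is within $\ell$ of the orbit. Cutting the segment in two shows that $R\mapsto N(R+2\ell)$ is sub-multiplicative. By Fekete's lemma, $N(R+2\ell)\geq e^{\delta_\ell R}$ for all $R\geq0$. Now apply \eqref{eq:delta}.
\end{proof}

We will also use the law of cosines. If $y,y'$ are at distances $a,b$ from a point and subtend an angle $\theta$ there, then
\begin{equation}\label{eq:cos}
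\cosh\dist(y,y')=\cosh(a-b)+2\sinh a\sinh b\,\sin^2(\theta/2).
\end{equation}
In particular, $e^{\dist(y,y')/2}\asymp 1+\theta e^R$ when $a$ and $b$ are $R+O(1)$ and $R$ is large.

\section{Upper bounds}\label{sec:upper}

We first recall the argument of \cite{PP}. Put $t=\min(1,d)/3$ and take a Borel Voronoi partition of a maximal $t$-separated subset of $X$. The cells have diameter less than $d$. Lifting to $\HH$ and comparing areas shows that each cell is within $d+\min(1,d)$ of at most $Ce^d$ others. A greedy coloring gives the upper bound in Theorem \ref{th:main}, and also Theorem \ref{th:genus}(a) for $d\leq28$.

For larger $d$ we need a lemma from the theory of committee selection. The argument is that of \cite{CJMW,JMW}.

\begin{lem}\label{lem:committee}
Let $\mathcal N$ be a finite subset of a metric space, let $v_1,\dots,v_n$ be points of that space, and let $1\leq m\leq n$ with $n\geq 2$. There is a set $Z\subset\mathcal N$ of size $O(\frac nm\log n)$ such that, for every $z\in\mathcal N$, at most $m$ indices $i$ satisfy $\dist(v_i,z)<\dist(v_i,Z)$.
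\end{lem}

\begin{proof}
Let $k=\lceil 2n/m\rceil$. If $z$ and the $k$ entries of a tuple $T$ are independent with the same law, then $\dist(v_i,z)<\dist(v_i,T)$ has probability at most $1/(k+1)$. By the minimax theorem, there is a random $k$-tuple $T$ such that
\[
\sum_i\mathbb P\big(\dist(v_i,z)<\dist(v_i,T)\big)\leq m/2\quad\text{for all }z\in\mathcal N.
\]
Let $Z$ be the union of $\lceil\log_2 n\rceil+1$ independent copies of $T$. With positive probability, $\dist(v_i,Z)$ is at most a median of $\dist(v_i,T)$ for every $i$. Each index with $\dist(v_i,z)<\dist(v_i,Z)$ then contributes at least $1/2$ to the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:genus}(a)]
Let $d>28$ and $r=d/2$. We construct a Borel coloring that avoids $[d,d+1]$.

By the collar lemma \cite[Chapter 4]{Bus}, we can partition $X$ into $O(g)$ \textbf{pieces}. These are the open collars of the closed geodesics of length at most $2\operatorname{arcsinh}1$, and Borel sets of diameter at most $2$. Choose a \textbf{gate} in each piece of the second kind and on each boundary circle of each collar. There are $n=O(g)$ gates, counted with multiplicity. Let $\mathcal N$ be a maximal $1$-separated subset of $X$. The following hold for every piece $P$.
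\begin{enumerate}
\item If $x\in P$, and $z$ is a gate or lies outside $P$, then some gate $v$ of $P$ satisfies $\dist(x,v)+\dist(v,z)\leq\dist(x,z)+4$.
\item For any $p\in X$, at most $C$ points $z\in\mathcal N\cap P$ satisfy $|\dist(p,z)-r|\leq3$.
\end{enumerate}
Both are clear for pieces of the second kind. In a collar, the level circles of the signed distance $t$ to the core have length less than $3$, which gives (1). It also shows that $\dist(p,\cdot)$ is, up to a bounded error, a minimum of at most three functions of the form $a_i+|t-t_i|$. This gives (2).

Put $m=\lceil(n\log n)^{1/3}\rceil$. Random sampling gives a set $Z_1$ of $O(\frac nm\log n)$ gates that contains, for each gate $v$, one of the $m$ gates nearest to $v$. Let $Z_2\subset\mathcal N$ be given by Lemma \ref{lem:committee} applied to the gates.

By \eqref{eq:cos}, a sector of radius $r+12$ and angle $e^{-12}$ in $\HH$ has diameter less than $d$. We can therefore color the balls of radius $r+12$ around $Z_1\cup Z_2$ with $O(\frac nm\log n)$ colors. The rest of $X$ is covered by Voronoi cells of points $p\in\mathcal N$ with $\dist(p,Z_1\cup Z_2)>r+11$. Suppose that the cells of two such points $p,p'$ contain points at distance in $[d,d+1]$. Approximating a midpoint of $p$ and $p'$, we find $z\in\mathcal N$ whose distances to both are within $3$ of $r$.

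Fix $p$ and count the possible $z$. By (1), the piece of $z$ contains $p$ or has a gate within $r+7$ of $p$. Suppose there were $2m$ such gates. By (1) again, some gate $v$ of the piece of $p$ would have $m$ gates within $r+11-\dist(p,v)$ of it. This would give $\dist(p,Z_1)\leq r+11$. So by (2) there are $O(m)$ choices for $z$.

Now fix $z$ and count the possible $p'$. The piece of $p'$ contains $z$ or has a gate $v$ with
\[
\dist(z,v)+\dist(v,p')\leq r+7<\dist(Z_2,p')\leq\dist(Z_2,v)+\dist(v,p').
\]
At most $m$ gates satisfy this, so there are $O(m)$ choices for $p'$.

The remaining cells can thus be colored greedily with $O(m^2)$ new colors. The total is $O(m^2+\frac nm\log n)=O((g\log g)^{2/3})$.
\end{proof}

\section{Random surfaces of large genus}\label{sec:genus}

Fix $A>0$ and set
\[
\ell=4(A+1)\log\log g,\quad n=2g-2,\quad q=n^{1/3},\quad r=\log q,\quad d=2r,\quad s=\lceil q\lambda^{45}\rceil .
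\]
Take $n$ oriented copies of $H$ and pair their long sides uniformly at random. Gluing the pairs by orientation-reversing isometries gives a surface $Y$ with geodesic boundary. With high probability (that is, with probability tending to $1$ as $g\to\infty$) it is connected \cite{BCP}, and its double $X$ then has genus $g$. Folding $X$ onto $Y$ does not increase lengths, so $Y$ embeds isometrically in $X$. In this section ``side'' means long side, and we identify hexagons with their centers.

\begin{prop}\label{prop:genus}
With high probability, every set of $s$ centers contains two whose distance lies in $[d,d+4\sigma]$.
\end{prop}

This forces at least $n/s$ colors. Since $4\sigma\leq(\log g)^{-A}$ for large $g$, Theorem \ref{th:genus}(b) follows.

We explore $Y$ from a set $S$ of centers. At first only the hexagons of $S$ are discovered. At each step we take an unglued side of a discovered hexagon that is nearest to $S$ in the surface built so far, reveal its partner, and glue. Let $Y(S,R)$ be the surface obtained when all unglued sides are at distance at least $R$ from $S$. It contains every path of length less than $R$ in $Y$ that starts in $S$. All of its points are within $R+\ell$ of $S$. Given $Y(S,R)$, the rest of the pairing is uniform.

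A step is \textbf{bad} if the partner belongs to a hexagon that was already discovered. By Proposition \ref{prop:count}, the hexagons of $Y(S,R)$ have at most $T=|S|e^R\lambda^2$ sides. Below we always have $T=o(n)$, so each step is bad with conditional probability at most $T/n$. Hence
\begin{equation}\label{eq:bad}
\mathbb P(\text{at least $b$ bad steps up to radius }R)\leq\big(3T^2/(nb)\big)^b .
\end{equation}

\begin{lem}\label{lem:events}
Let $t=\lceil50\lambda^{40}\rceil$. With high probability the following hold.
\begin{enumerate}
\item If $|S|\leq t$, there are at most $4t$ bad steps up to radius $r$.
\item If $|S|=s$, there are at most $4s$ bad steps up to radius $r/2$, and at most $s\lambda^{50}$ up to radius $r$.
\item If $s\leq w\leq100s$, any $w$ hexagons have at most $1.1w$ gluings among them.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and the first part of (2), the base of the power in \eqref{eq:bad} is $n^{-1/3}\lambda^{O(1)}$. In the second part of (2) it is at most $6/\lambda$. This suffices for union bounds over $n^t$ and $n^s$ sets, respectively. For fixed $w$, the probability that (3) fails is at most $(en/w)^w\,2^{3w}(3w/n)^{1.1w}$, and the sum over $w$ tends to $0$.
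\end{proof}

In the next two lemmas we assume that (1)--(3) hold and that $|S|=s$.

\begin{lem}\label{lem:close}
At most $\lambda^{-40}s^2$ pairs $(x,y)\in S^2$ are at distance less than $d$ in $Y$.
\end{lem}

\begin{proof}
Suppose not, and fix a shortest path for each such pair. Choose $x_1,\dots,x_t\in S$ independently and uniformly. Call $\{i,j\}$ \emph{clean} if $0<\dist(x_i,x_j)<d$ and no $x_k$ with $k\neq i,j$ is within $r+\ell$ of the path from $x_i$ to $x_j$. At most $(d+1)N(r+2\ell+1)\leq q\lambda^3$ centers are that close to a given path, and $tq\lambda^3/s\leq1/2$. So each pair is clean with probability at least $\lambda^{-40}/4$, and some sample $S'$ has more than $4t$ clean pairs.

For each clean pair, choose a simple path from $x_i$ to $x_j$ in the dual graph that uses only sides crossed by the shortest path. Each of these sides has a point at distance less than $r$ from $x_i$ or $x_j$, and is glued in $Y(S',r)$. Consider the last one that comes within $r$ of $x_i$. It shares a hexagon with $x_j$ or with a side that comes within $r$ of $x_j$. So it lies entirely within $r+\ell$ of both $x_i$ and $x_j$, and no other clean pair uses it.

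Identify all vertices of $S'$ in the dual graph of $Y(S',r)$. Our paths become more than $4t$ linearly independent cycles. But the cycle rank of this graph is the number of bad steps, which contradicts (1).
\end{proof}

Orient each side as part of the boundary of its hexagon. A gluing then identifies the initial point of one side with the terminal point of the other.

\begin{lem}\label{lem:front}
Let $F=\lfloor sq\lambda^{-17}\rfloor$. There are disjoint sets $I$ and $J$, each consisting of $F$ unglued sides of $Y(S,r)$, such that the initial points of the sides in $I$ and the terminal points of the sides in $J$ are within $r+2\sigma$ of $S$ in $Y(S,r)$.
\end{lem}

\begin{proof}
Let $f(R)$ be the number of unglued sides of $Y(S,R)$. It is at least the number of hexagons minus twice the number of bad steps. By (3), adding all neighbors multiplies the size of a set of between $s$ and $100s$ hexagons by at least $5/4$. Adjacent centers are at distance at most $2$, so $Y(S,\ell)$ has at least $100s$ hexagons. Thus $f(\ell)\geq16s$.

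Let $R<R'$, and suppose that there are at most $f(R)/4$ bad steps up to radius $R'$. Call an unglued side of $Y(S,R)$ \emph{free} if, up to radius $R'$, no bad step involves it or a side discovered through it. At least $f(R)/2$ sides are free. Beyond a free side, $Y(S,R')$ is a subtree of the tree of hexagons, attached only along that side. If $R'\geq R+7\ell$, then by the threefold symmetry of $H$ this subtree has at least $(N(R'-R-2\ell)-1)/3$ hexagons. Proposition \ref{prop:count} gives
\[
f(R')\geq f(R)\,e^{R'-R}\lambda^{-6}.
\]
By (2), we may apply this with $(R,R')=(\ell,r/2)$ and then with $(r/2,r-3\ell)$. We get $f(r-3\ell)\geq sq\lambda^{-16}$. Taking $(R,R')=(r-3\ell,r)$, we find at least $2F$ free sides.

Let $h_0$ be one of them and let $c_0$ be its initial point. Follow the boundary geodesic from $c_0$ into the subtree. We meet sides $h_1,h_2,\dots$ at their initial points $c_1,c_2,\dots$, which are spaced $\sigma$ apart. Let $h_j$ be the first that is unglued in $Y(S,r)$. Since $\dist(S,c_0)\leq r-2\ell$ and $\dist(S,c_j)\geq r$, we have $u:=(j-1)\sigma\geq\ell$.

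Some path of length less than $r$ joins $S$ to $h_{j-1}$, and it enters the subtree at a point $p\in h_0$. Let $y$ be the distance from $c_{j-1}$ to the foot of the perpendicular from $p$ to $h_{j-1}$. The trirectangle formulas \cite[Theorem 2.3.1]{Bus} give $\tanh y\leq1/\cosh u$, so $y\leq\sigma$. Hence $\dist(S,c_j)<r+2\sigma$.

Doing this for $F$ free sides gives $I$. Starting from the terminal points of $F$ others gives $J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:genus}]
Fix $S$. Call $x,y\in S$ \emph{close} if their distance in $Y(S,r)$ is less than $d$. Condition on an outcome of $Y(S,r)$ in which at most $\lambda^{-40}s^2$ pairs are close and sets $I,J$ as in Lemma \ref{lem:front} exist. On the event of Lemma \ref{lem:events}, this is the case for every $S$.

Assign to each side in $I\cup J$ an \emph{owner} in $S$ that is within $r+2\sigma$ of the relevant endpoint. Suppose that $h\in I$ is paired with $h'\in J$ and that their owners $x,y$ are not close. Then $\dist(x,y)\leq d+4\sigma$ in $Y$. A path from $x$ to $y$ that leaves $Y(S,r)$ has length at least $r$ before its first exit and at least $r$ after its last return. So $\dist(x,y)\geq d$ as well.

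Each point owns at most $q\lambda^2$ sides, so at most $s^2q^2\lambda^{-36}=o(F^2)$ pairs in $I\times J$ have close owners. Hence at least $F/2$ sides in $I$ each have at least $3F/4$ suitable partners in $J$. Reveal the partners of $\lfloor F/8\rfloor$ of these, always choosing one that is still unglued. Each attempt succeeds with conditional probability at least $F/(6n)$. All attempts fail with probability at most
\[
\exp(-cF^2/n)\leq\exp(-cs\lambda^{11})=o(n^{-s}).
\]
A union bound over $S$ completes the proof.
\end{proof}

\section{Thickening a distance}\label{sec:L2}

We now show that measurable sets that avoid an exact distance contain few pairs at nearby distances. Splitting circular means into frequency ranges for this purpose goes back to Bourgain \cite{Bou}. We need a version for a prescribed family of pairs of disks. Let $Z\subset\HH$ be the unit disk around $\bo$.

\begin{prop}\label{prop:L2}
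For every $C_0$ there are $\theta_0,C>0$ such that the following holds for large $d$ and $e^{-d}\leq\kappa\leq1$. Let $(A_v)_{v\in V}$ be a finite family of measurable subsets of $Z$. Let $E$ be a finite set of triples $(u,v,\gamma)$, where $u,v\in V$ and $\gamma$ is an isometry with $|\dist(\bo,\gamma\bo)-d|\leq C_0$. Assume that:
\begin{enumerate}
\item for each fixed $u$, the directions at $\bo$ of the points $\gamma\bo$ lie in an arc of length $\theta_0$, and every arc of length $\kappa$ contains at most $M$ of them, counted with multiplicity;
\item the same holds for the points $\gamma^{-1}\bo$, for each fixed $v$;
\item $\dist(x,\gamma y)\neq d$ whenever $(u,v,\gamma)\in E$, $x\in A_u$ and $y\in A_v$.
\end{enumerate}
Then
\[
\sum_{(u,v,\gamma)\in E}\ \int_{A_u}\int_{A_v}\mathbf 1_{\{|\dist(x,\gamma y)-d|\leq\kappa\}}\,dy\,dx\;\leq\;CMd\,\kappa\sum_{v\in V}\area(A_v).
\]
\end{prop}

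\begin{proof}
Constants in this proof may depend on $C_0$. Let $\psi\geq0$ be smooth, equal to $1$ on $Z$, and supported in the disk $B$ of radius $2$ around $\bo$. Let $\eta\geq0$ be smooth, even, equal to $1$ on $[-2,2]$, and supported in $[-3,3]$. For a function $f$ on $\mathbb R$ write $f_\eps(t)=f(t/\eps)/\eps$. For $e=(u,v,\gamma)$, let $T_e^\eps$ be the operator on $\bigoplus_V L^2(\HH)$ that maps the $v$-th summand to the $u$-th with kernel
\[
\psi(x)\,\eta_\eps\!\left(\frac{\cosh\dist(x,\gamma y)}{\cosh d}-1\right)\psi(y).
\]
Put $a=(\mathbf 1_{A_v})_{v\in V}$. The left side of the desired inequality is at most $\kappa\sum_e\langle T_e^\kappa a,a\rangle$. Circular means on $L^2(\HH)$ depend strongly continuously on the radius, so (3) implies $\langle T_e^\eps a,a\rangle\to0$ as $\eps\to0$. Set $R_e=T_e^\eps-T_e^{\eps/2}$. Summing over $\eps=2^{-j}\kappa$, we see that it suffices to prove
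\begin{equation}\label{eq:cotlar}
\Big\|\sum_eR_e\Big\|\leq CM\min(1,\eps e^d)^{1/2}\qquad(0<\eps\leq\kappa).
\end{equation}

We have $\eta_\eps-\eta_{\eps/2}=w_\eps$, where $w=\eta-2\eta(2\,\cdot)$ is even with integral zero. Hence $w=f''$ for a smooth $f$ supported in $[-3,3]$.

The operator $R_e^*R_{e'}$ vanishes unless $e$ and $e'$ have the same first entry. Suppose they do, and let $\gamma,\gamma'$ be their isometries. We work in the hyperboloid model with $\bo=(1,0,0)$. Write $[\cdot,\cdot]$ for the Lorentz form, so that $\cosh\dist(x,y)=-[x,y]$, and $|\cdot|$ for the Euclidean norm. For $y,y'\in B$ put
\[
\xi=\frac{\gamma y}{\cosh d},\quad \xi'=\frac{\gamma' y'}{\cosh d},\quad U(x)=-[x,\xi],\quad U'(x)=-[x,\xi'],\quad\varphi=|\xi-\xi'|.
\]
Then $|\xi|\asymp|\xi'|\asymp1$. The kernel of $R_e^*R_{e'}$ is $\psi(y)\psi(y')K$, where
\[
K=\int\psi(x)^2\,w_\eps(U-1)\,w_\eps(U'-1)\,dx .
\]
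We claim that
\begin{equation}\label{eq:K}
|K|\leq C\eps^{-1}(1+\varphi/\eps)^{-5}.
\end{equation}
The set $\{x\in B:|U-1|\leq3\eps\}$ has area $O(\eps)$, which proves \eqref{eq:K} if $\varphi/\eps$ is bounded.

Assume then that $\varphi/\eps$ is large. Let $\nu=(\xi-\xi')/\varphi$ and $\bar\xi=(\xi+\xi')/2$. Since $[\xi,\xi]=[\xi',\xi']$, we have $[\nu,\bar\xi]=0$. On the set $\Sigma\subset B$ where $|U-1|,|U'-1|\leq3\eps$, we have
\[
|[x,\nu]|\leq6\eps/\varphi,\qquad -[x,\bar\xi]\asymp1,\qquad [\bar\xi,\bar\xi]=O(\theta_0^2+e^{-2d}).
\]
For small $\theta_0$, the Gram determinant of $x$ and $\bar\xi$ is therefore bounded away from zero, and the unit vector $\nu$ is almost Lorentz orthogonal to both. Hence $|\det(x,\xi,\nu)|=|\det(x,\bar\xi,\nu)|\geq c$.

Up to sign, this determinant is the Jacobian of $(U,G)$, where $G(x)=-[x,\nu]$. So near $\Sigma$ these two functions are local coordinates with uniform bounds on their derivatives. The map $(U,G)$ is at most two-to-one, since a line meets the hyperboloid at most twice. As $U'=U-\varphi G$, the set $\Sigma$ has area $O(\eps^2/\varphi)$. Moreover, the coordinate vector fields of $(U,U')$ and their derivatives are $O(1/\varphi)$. Use $w_\eps=\eps^2(f_\eps)''$ and integrate by parts twice along each of these fields. This gives $|K|\leq C(\eps/\varphi)^4\eps^{-2}\cdot\eps^2/\varphi$, proving \eqref{eq:K}.

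For fixed $y$, the condition $\varphi\leq t$ confines the distance from $\bo$ to $\gamma'y'$, and also its direction, to intervals of length $O(t)$. The corresponding set of $y'\in B$ has area $O(t\min(1,te^d))$. Also $\varphi\geq c\theta-Ce^{-d}$, where $\theta$ is the angle at $\bo$ between $\gamma\bo$ and $\gamma'\bo$. Split the integral of \eqref{eq:K} into dyadic ranges of $\varphi$ and apply Schur's test. Since $\eps\leq\kappa$ and $e^{-d}\leq\kappa$, we obtain
\[
\|R_e^*R_{e'}\|\leq C\min(1,\eps e^d)\,(1+\theta/\kappa)^{-3}.
\]
By (1), $\sum_{e'}\|R_e^*R_{e'}\|^{1/2}\leq CM\min(1,\eps e^d)^{1/2}$ for every $e$. By (2), the same holds for $R_eR_{e'}^*$. The Cotlar--Stein lemma \cite[Chapter VII]{Stein} now gives \eqref{eq:cotlar}.
\end{proof}

\section{The proof of the main theorem}\label{sec:main}

Let $d$ be large and set $\ell=4\log d$, so that $\lambda=d^4$. Put $m=\lceil\lambda^{17}\rceil$. We will attach many small pieces, each with $m$ sides, at random to one large piece. The number $n$ of small pieces tends to infinity with $d$ fixed, and ``with high probability'' refers to this limit.

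\subsection*{The construction}
The three complete geodesics that extend the long sides of $H$ bound a fundamental domain for $\Gamma_\ell$. Beyond a seam, this domain contains a half-plane $P_0$ at distance at most $\ell/2+O(1)$ from $\bo$. Let $P\subset P_0$ be a half-plane with $\dist(\partial P,\partial P_0)=1$. Let $p\in\partial P$ be the foot of the common perpendicular, chosen so that $\dist(\bo,p)\leq\ell$. Every point outside $P_0$ projects to $\partial P$ within distance $1$ of $p$.

Let $\Gamma<\Gamma_\ell$ be the orientation-preserving subgroup, which is free. Let $R=d-36\ell$. By Proposition \ref{prop:count}, at least $e^R\lambda^{-6}$ elements of $\Gamma$ move $p$ by at most $R$. The unit disks around the points $\gamma p$ are disjoint, so at most $Ce^R\lambda^{-7}$ elements move $p$ by at most $R-7\ell$. Hence, for some $L\in[d-43\ell,d-36\ell]$, the set
\[
\Omega=\{\omega\in\Gamma: L-1<\dist(p,\omega p)\leq L\}\quad\text{satisfies}\quad|\Omega|\geq e^L\lambda^{-7}.
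\]

By residual finiteness, there are normal subgroups $\Gamma'<\Gamma$ of index $mn$, with $n$ arbitrarily large, in which no nontrivial element moves $p$ by less than $10d$. The large piece is $\Gamma'\backslash(\HH\setminus\Gamma P)$. Its $mn$ boundary geodesics, the \textbf{sockets}, are indexed by $\Gamma/\Gamma'$. Each carries a marked point, the image of a translate of $p$. A \textbf{connection} is a pair of sockets $\{u,u\omega\}$ with $\omega\in\Omega$. Connections form a simple $|\Omega|$-regular graph on the sockets. The \textbf{direction} of $\{u,u\omega\}$ at $u$ is the direction of $\omega p$ at $p$.

Let $W\geq4$ be an absolute constant, fixed below, and define $\rho$ by $L+2\rho+8+W=d$. Then $c\lambda^{18}\leq e^\rho\leq\lambda^{21.5}$. A \textbf{plug} is the complement in $\HH$ of $m$ evenly spaced half-planes at distance $\rho$ from $\bo$. These half-planes are at distance at least $1$ from each other. The plug has center $\bo$ and contains the unit disk $Z$.

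Take $n$ plugs and match their sides with the sockets by a uniformly random bijection, the \textbf{wiring}. Glue them compatibly with the orientations. At socket $u$, place the foot of the perpendicular from the center of the plug at signed distance $\tau_u$ from the marked point. The \textbf{offsets} $\tau_u$ are independent and uniform in $[4,4+W]$. The result is a complete connected hyperbolic surface $X$. We write $Z_i$ for the copy of $Z$ in plug $i$.

A connection $e=\{u,v\}$ determines lifts to $\HH$ of the two plugs attached to it, lying in $P$ and $\omega P$. For $x$ and $y$ in their respective unit disks, let $D_e(x,y)$ be the distance between the lifts.

\begin{lem}\label{lem:offset}
For a suitable $W$, all such $x,y$ and all $0<\eps\leq1$, we have $D_e(x,y)=d+O(1)$ and
\[
\mathbb P\big(|D_e(x,y)-d|\leq\eps\big)\geq\eps/W,\qquad
\mathbb P\big(|D_e(x,y)-d|\leq\eps\,\big|\,\tau_v\big)\leq4\eps/W .
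\]
Here the wiring is fixed and the probability is over the offsets.
\end{lem}

\begin{proof}
Let $a$ and $b$ be the distances of the two lifts from $\partial P$, and let $\Delta$ be the distance between their projections to $\partial P$. Then $|\Delta-\tau_u|\leq1+o(1)$ and
\[
\cosh D_e=\cosh a\cosh b\cosh\Delta+\sinh a\sinh b .
\]
Both $a$ and $b$ are large, so $\partial D_e/\partial\tau_u=\tanh(\Delta/2)+o(1)$ and this derivative lies in $[1/2,1]$. Applying the formula at both sockets also gives
\[
|D_e-(L+2\rho+\tau_u+\tau_v)|\leq C_1,
\]
with $C_1$ independent of $W$. Take $W=4(C_1+1)$. If $\tau_v$ lies in the middle half of its range, then $D_e$ runs over all of $[d-1,d+1]$ as $\tau_u$ varies. The lemma follows.
\end{proof}

Call a plug \textbf{good} if the injectivity radius of $X$ at its center is at least $2d$. No connection joins a good plug to itself, and $D_e$ is the distance in $X$ for connections between good plugs.

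With high probability, at least $n/2$ plugs are good. Indeed, a geodesic of length less than $4d$ from the center of a plug passes through at most $4d+1$ plugs. Between two of them it goes from a socket $u$ to a socket $u\gamma$, with $\gamma\neq1$ and $\dist(p,\gamma p)\leq4d+2$. The number of such itineraries from a given plug is bounded in terms of $d$. When we reveal the wiring along them, we meet a plug or a socket twice with probability $O_d(1/n)$. Markov's inequality gives the claim.

\subsection*{Large sets of plugs}
Let $\kappa\in[e^{-L},1]$ be a power of $2$. Divide the circle of directions at $p$ into $1/\kappa$ equal arcs, called \textbf{bins}. Comparing areas, each bin contains the directions of at most $C_2\kappa e^L$ elements of $\Omega$, for some absolute $C_2\geq1$. A family of connections is \textbf{sparse} if, at each socket, it has at most one member in each bin. Set
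\[
s_\kappa=\big\lceil n/(4C_2\kappa e^L)\big\rceil .
\]

\begin{lem}\label{lem:wiring}
With high probability, for every such $\kappa$ and every set $S$ of $s_\kappa$ plugs, there is a sparse family $E_S$ of connections between sockets of $S$ with the following property. For every choice of points $x_i\in Z_i$, $i\in S$, at least $ms_\kappa\lambda^{-9}$ connections $e\in E_S$ satisfy $|D_e-d|\leq\kappa$, where $D_e$ is evaluated at the chosen points.
\end{lem}

\begin{proof}
We twice apply the bounded differences inequality \cite{McD} to the size of a largest disjoint family, as in Bollob\'as \cite{Bol}. Fix $\kappa$ and $S$, and put $s=s_\kappa$ and $\beta=s/n$. There are at most $(e/\beta)^s\leq e^{2ds}$ choices of $S$.

First reveal the wiring. The sockets of $S$ form a uniformly random set of size $ms$. The expected number of connections among them is $(1+o(1))\,ms|\Omega|\beta/2$. The expected number of pairs of these that share a socket and a bin is smaller by a factor of at most $(1+o(1))\,C_2\kappa e^L\beta=1/4+o(1)$. Let $\Phi$ be the size of a largest sparse family among them. Deleting one connection from each such pair gives
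\[
\mathbb E\Phi\geq ms|\Omega|\beta/3\geq2ms\lambda^{-8}/\kappa .
\]
Replacing one socket changes $\Phi$ by at most $1/\kappa$. Hence $\Phi\geq ms\lambda^{-8}/\kappa$, except with probability
\[
\exp(-cms\lambda^{-16})\leq e^{-cs\lambda}.
\]
As $\lambda=d^4$, with high probability this bound holds for all $S$. Choose a largest sparse family $E_S$, depending only on the wiring.

Now reveal the offsets. Fix the points $x_i$, and call $e\in E_S$ \emph{successful} if $|D_e-d|\leq\kappa/4$. At most $2/\kappa$ other members of $E_S$ share a socket with $e$, and each of them involves an offset on which $D_e$ does not depend. By Lemma \ref{lem:offset}, the probability that $e$ is successful and none of these others is successful is at least $\kappa/(8W)$. So the size $\Psi$ of a largest socket-disjoint family of successful connections satisfies $\mathbb E\Psi\geq ms\lambda^{-8}/(8W)$.

The variable $\Psi$ depends on $ms$ offsets and changes by at most $1$ when one of them changes. So $\Psi\geq ms\lambda^{-9}$, except with probability $e^{-cs\lambda}$. Take a union bound over $S$ and over the at most $e^{3ds}$ choices of the $x_i$ from a $\kappa/4$-dense subset of $Z$ of size $O(\kappa^{-2})$. Moving arbitrary points into this subset changes each $D_e$ by at most $\kappa/2$. Finally, the number of values of $\kappa$ does not depend on $n$.
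\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix a surface $X$ that has at least $n/2$ good plugs and satisfies Lemma \ref{lem:wiring}. Suppose it has a measurable coloring that avoids the distance $d$ and uses
\[
k\leq e^d/d^{480}=e^d\lambda^{-120}\leq e^L\lambda^{-77}
\]
colors. For some color class $A$, the densities $\alpha_i=\area(A\cap Z_i)/\area(Z)$ of the good plugs have sum at least $n/(2k)$. Discard those below $1/(4k)$ and group the others into at most $2d$ dyadic ranges. We find $\alpha\geq1/(8k)$ such that at least $n/(16dk\alpha)$ good plugs satisfy $\alpha\leq\alpha_i<2\alpha$.

Let $\kappa$ be the largest power of $2$ with $\kappa\leq\alpha\lambda^{-76}$. Then $\kappa\geq e^{-L}$ and $s:=s_\kappa\leq n/(16dk\alpha)$. Let $S$ consist of $s$ of the plugs just found, and put $A_i=A\cap Z_i$. Choose $x_i\in A_i$ independently and uniformly, and take expectations in Lemma \ref{lem:wiring}. Writing $i,j$ for the plugs joined by $e$, we get
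\begin{equation}\label{eq:lower}
\sum_{e\in E_S}\int_{A_i}\int_{A_j}\mathbf 1_{\{|D_e(x,y)-d|\leq\kappa\}}\,dy\,dx\;\geq\; c\,\alpha^2ms\lambda^{-9}.
\end{equation}

We now apply Proposition \ref{prop:L2}. Let $V$ be the set of sockets of $S$, and give each socket the set $A_i$ of its plug. Orient the members of $E_S$ arbitrarily. Condition (3) holds because the plugs are good.

To check (1) and (2), fix a socket and look from the center of its plug. The lifted centers reached through this socket lie in a cone of angle $O(e^{-\rho})$. Suppose that two of them, corresponding to $\omega,\omega'\in\Omega$, subtend an angle of at most $\kappa$. They are within $\rho+O(1)$ of $\omega p$ and $\omega'p$, respectively. So \eqref{eq:cos} gives $e^{\dist(\omega p,\omega'p)/2}\leq C\kappa e^{d+\rho}$. By \eqref{eq:cos} again, $\omega p$ and $\omega'p$ subtend an angle of at most $C\kappa e^{d+\rho-L}\leq C\kappa e^{3\rho}$ at $p$. Since $E_S$ is sparse, we may take $M=\lambda^{66}$.

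Proposition \ref{prop:L2} thus bounds the left side of \eqref{eq:lower} by $C\lambda^{66}d\,\kappa\,ms\,\alpha$. Therefore
\[
\alpha\leq Cd\lambda^{75}\kappa\leq Cd\,\alpha/\lambda=C\alpha/d^3,
\]
which is impossible for large $d$.
\end{proof}

\end{document}
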